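\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}
\title{Per-mille constraints on Higgs doublets and leptoquarks in D meson decays from a charm--kaon sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged Higgs bosons and leptoquarks generate two scalar operators in $c\to s\mu\nu$. The decay $D_s\to\mu\nu$ fixes the difference of their coefficients at the per-mille level, but the best limit on the sum is $|g_S|<0.014$, from the LHC. We show that electroweak gauge invariance determines $g_S$ from $D$ and $K$ decays for any quark flavor structure, up to a remainder whose real part is below $8\times10^{-5}$. For real couplings, with no right-handed vector current and a negligible tensor current in kaon decays, we find $-1.4\times10^{-3}<g_S<2.3\times10^{-3}$ at 95\% C.L. This interval does not depend on $V_{cs}$ and is seven times narrower than the LHC one. For complex couplings the range of $\mathrm{Re}\,g_S$ is three times narrower. The data do not favor a light charged Higgs. A second sum rule tightens the limit on complex scalar leptoquark couplings to electrons.
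\end{abstract}

\section{Introduction}
Decays that the Standard Model (SM) allows at tree level are probes of New Physics (NP) when both the measurement and the hadronic calculation are precise. Leptonic and semileptonic $D$ decays now meet both conditions. They are especially suited to scalar interactions, such as those of a Two Higgs Doublet Model (THDM) or of leptoquarks, and an effective Lagrangian allows these models to be treated together.

Following \cite{DK}, Barranco, Delepine, Gonzalez Macias and Lopez-Lozano combined the two kinds of decay to separate the Wilson coefficients \cite{B1,B2}. In \cite{B2} they bounded leptoquark couplings and reported that $6.3<m_{H^+}/\mathrm{GeV}<63.1$ was favored at 90\% C.L. in the THDM of type II. They also tried to remove $V_{cs}$ by taking ratios, but their bounds changed with the ratios chosen. Later fits include \cite{FNR,Bol}.

One direction has remained poorly constrained. The difference $g_P$ of the two scalar coefficients is enhanced by a factor of thirty in $D_s\to\mu\nu$, whereas their sum $g_S$ has no such enhancement in $D\to K\mu\nu$. BESIII finds $\mathrm{Re}\,g_S=0.017\pm0.008\pm0.006$ in its own sign convention, with a hint of an imaginary part \cite{BES}. The strongest limit that we know of comes from mono-lepton tails at the LHC \cite{FM,Bec}:
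\begin{equation}
|g_S|<0.014\quad(95\%\ \mathrm{C.L.}).\label{LHC}
\end{equation}
The high-luminosity projection of \cite{FM} corresponds to about $0.007$.

It is known that $SU(2)_L$ connects charm and kaon decays. The connection was used for leptoquarks in \cite{Dor}, and the general linear relations among coefficients are listed in \cite{KDG}. Closest to our work is Section 7 of \cite{FM}, which notes that an operator contributing to charm decays is often better probed by kaons. The kaon couplings were analyzed in \cite{Flavia,GM}, whose method we adopt, and recently in \cite{All}.

Here we use this connection to bound $g_S$ itself, with both scalar operators present and all their quark flavor entries free. To our knowledge this has not been done before. We show that {\it i)} an exact sum rule gives $g_S$ in terms of three chirally enhanced observables that contain no CKM element, {\it ii)} its remainder is negligible even if other operators are tuned against it, and {\it iii)} the resulting interval is much narrower than (\ref{LHC}). All numbers follow from published inputs by Gaussian error propagation.

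\section{Decay rates: Theory and experiment}\label{rates}
For an up-type quark $u_i$ and a down-type quark $d_j$ we write
\begin{align}
\mathcal L=-2\sqrt2G_FV_{ij}\Big[&(1+g_{V_L}^{ij})(\bar u_i\gamma_\alpha P_Ld_j)(\bar\ell\gamma^\alpha P_L\nu)
+g_T^{ij}(\bar u_i\sigma_{\alpha\beta}P_Ld_j)(\bar\ell\sigma^{\alpha\beta}P_L\nu)\nonumber\\
&+g_{S_L}^{ij}(\bar u_iP_Ld_j)(\bar\ell P_L\nu)+g_{S_R}^{ij}(\bar u_iP_Rd_j)(\bar\ell P_L\nu)\Big]+\mathrm{H.c.},\label{L}
\end{align}
with $g_S=g_{S_R}+g_{S_L}$ and $g_P=g_{S_R}-g_{S_L}$. The coefficients $C^{S,RR}$ and $C^{S,LR}$ of \cite{B2} correspond to $g^{cs}_{S_L}$ and $g^{cs}_{S_R}$. The lepton is a muon unless stated otherwise. We make three assumptions.
\begin{enumerate}
\item[(a)] NP is described by $SU(2)_L\times U(1)_Y$ invariant operators of dimension six, built from SM fields and conserving lepton flavor.
\item[(b)] There is no right-handed vector current. At tree level and dimension six this holds for any set of Higgs doublets and leptoquarks.
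\item[(c)] The tensor term is negligible in $K\to\pi\mu\nu$, as the experimental form factor fits assume. Section \ref{LQ} checks this in the models.
\end{enumerate}

Coefficients and quark masses are in the $\overline{\rm MS}$ scheme at 2 GeV, with $m_{u,d,s}=2.16$, $4.70$, $93.5$ MeV, $m_c=1.10$ GeV and $m_b=5.0$ GeV. Lattice inputs are from \cite{FLAG}, and other inputs without a reference are from \cite{PDG}.

Apart from radiative corrections, the leptonic width of a meson $M$ is
\begin{equation}
\Gamma_{M\to\ell\nu}=\frac{G_F^2|V_{ij}|^2f_M^2m_Mm_\ell^2}{8\pi}\Big(1-\frac{m_\ell^2}{m_M^2}\Big)^2\Big|1+g^{ij}_{V_L}+\frac{g^{ij}_P}{r_M}\Big|^2,\qquad
r_M=\frac{m_\ell(m_{u_i}+m_{d_j})}{m_M^2}.\label{lep}
\end{equation}
For muons, $r_{D_s}=0.0326$ and $r_K=0.0415$.

We divide each leptonic rate by a semileptonic rate with the same quarks and the same lepton. This cancels $V_{ij}(1+g_{V_L}^{ij})$. The other coefficients are then measured in units of $1+g_{V_L}^{ij}$, a percent-level rescaling of the bounds that we drop.

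\subsection{$D_s\to\mu\nu$ and $D\to K\mu\nu$}
Define
\begin{equation}
\rho_D^2=\frac{\mathcal B^{exp}/\mathcal B^{SM}\,(D_s\to\mu\nu)}{\mathcal B^{exp}/\mathcal B^{SM}\,(D^0\to K^-\mu\nu)},\qquad\text{so that}\qquad
\rho_D=\Big|1+\frac{g_P^{cs}}{r_{D_s}}\Big|.\label{rhoD}
\end{equation}
Scalar and tensor terms change the denominator by about $0.50|g_S^{cs}|+0.45|g_T^{cs}|$ \cite{FM}, and so shift the extracted $g_P^{cs}$ by $0.008|g_S^{cs}|+0.007|g_T^{cs}|$. For the LHC limit $|g_T^{cs}|<3.1\times10^{-3}$ \cite{FM} and the range of real $g_S^{cs}$ found below, the shift is at most $4\times10^{-5}$. We add it linearly to the final intervals.

\begin{table}[h]
\begin{center}
\caption{Charm inputs. Both SM entries use $|V_{cs}|=0.9735$ and the short-distance factor $1.023$, which cancel in $\rho_D$.}\label{t1}
\begin{tabular}{l|c|c}
\hline\hline
Decay&$\mathcal B^{SM}$&$\mathcal B^{exp}$\\
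\hline
$D_s^+\to\mu^+\nu$&$0.5452\%$&$(0.537\pm0.011)\%$\\
$D^0\to K^-\mu^+\nu$&$(3.43\pm0.05)\%$&$(3.429\pm0.018)\%$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The measurements in Table \ref{t1} are those used in \cite{Bec}. The first SM entry follows from (\ref{lep}) with $f_{D_s}=249.9(5)$ MeV and $\tau_{D_s}=0.5012(22)$ ps. The second is the mean of the values $3.46(4)\%$ and $3.40(4)\%$ computed in \cite{Bec} from two sets of lattice form factors. Half their difference is added in quadrature to the error.

The relative errors on $\rho_D$ are $1.02\%$ and $0.26\%$ from the two measurements, $0.22\%$ from the lifetime, $0.73\%$ from the form factors and $0.64\%$ from $f_{D_s}$. The last figure includes $0.61\%$ for the lattice scale, because that scale is often set with $\pi\to\mu\nu$, which NP may affect. We also allow $3\%$ on $\rho_D^2$ for long-distance QED effects. Hence
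\begin{equation}
\rho_D=0.9926\pm0.021,\qquad x_D\equiv r_{D_s}(\rho_D-1)=(-2.4\pm6.8)\times10^{-4}.\label{xD}
\end{equation}

\subsection{$K\to\mu\nu$ and $K\to\pi\mu\nu$}
Interpreted in the SM, with radiative corrections, $K^+\to\mu\nu$ gives $|V_{us}|f_K=35.09(6)$ MeV, and $K_L\to\pi\mu\nu$ gives $|V_{us}|f_+(0)=0.2166(6)$ \cite{Flavia}. The second number uses the measured form factor shapes, so a scalar interaction is already included in its phase space integral \cite{GM}.

From the lattice we take
\begin{equation}
Q=\frac{f_K/f_\pi}{f_+(0)}=\frac{1.1934(19)}{0.9698(17)}=1.2306(29),\qquad f_\pi=130.2(8)\ \mathrm{MeV},
\end{equation}
where $f_\pi$ is the computed value and is not taken from pion decay. Then
\begin{equation}
\rho_K=\Big|1+\frac{g_P^{us}}{r_K}\Big|=\frac{35.09\ \mathrm{MeV}}{0.2166\,f_\pi Q}=1.0111(74),\qquad
x_K\equiv r_K(\rho_K-1)=(4.6\pm3.1)\times10^{-4}.\label{xK}
\end{equation}

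Unlike $D$ decays, kaon decays also enhance $g_S$, because the strange quark is light. The scalar form factor is multiplied by $1+g_S^{us}q^2/[m_\mu(m_s-m_u)]$. The Callan--Treiman theorem fixes its normalized QCD value at $q^2=m_K^2-m_\pi^2$ to be $Q+\Delta_{CT}$, with $\Delta_{CT}=-0.0035(80)$. To first order in $g_S^{us}$, the measured value $C$ therefore obeys \cite{GM}
\begin{equation}
\ln C=\ln(Q+\Delta_{CT})+\frac{\mathrm{Re}\,g_S^{us}}{r_0},\qquad r_0=\frac{m_\mu(m_s-m_u)}{m_K^2-m_\pi^2}=0.0423.
\end{equation}
With $\ln C=0.1985(70)$ \cite{Mou} and $\ln(Q+\Delta_{CT})=0.2046(69)$, we obtain
\begin{equation}
x_0\equiv\mathrm{Re}\,g_S^{us}=(-2.6\pm4.2)\times10^{-4}.
\end{equation}
The error on $Q$ contributes $1.0\times10^{-4}$ to both $x_0$ and $x_K$, with the same sign. Including this correlation,
\begin{equation}
x_0+x_K=(2.0\pm5.4)\times10^{-4}.\label{xsum}
\end{equation}

\section{Wilson coefficients for Higgs doublets and leptoquarks}
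There are two gauge invariant semileptonic scalar operators of dimension six \cite{Warsaw}, namely $(\bar Q^ad_R)(\bar\ell_RL^a)$ and $\epsilon_{ab}(\bar\ell_RL^a)(\bar u_RQ^b)$. Their coefficients are arbitrary complex $3\times3$ matrices $B$ and $A$ in quark flavor. We define them in the mass basis through the neutral currents,
\begin{equation}
\mathcal L_{NC}=-2\sqrt2G_F\big[B_{kj}(\bar d_kP_Rd_j)-A_{ik}(\bar u_iP_Lu_k)\big](\bar\ell P_L\ell)+\mathrm{H.c.}\label{NC}
\end{equation}
The doublet partner of $d_{kL}$ is $\sum_iV_{ik}^*u_{iL}$, and that of $u_{kL}$ is $\sum_jV_{kj}d_{jL}$. The charged components of the same operators thus give the known relations \cite{FM,KDG}
\begin{equation}
V_{ij}\,g_{S_R}^{ij}=\sum_kV_{ik}B_{kj},\qquad V_{ij}\,g_{S_L}^{ij}=\sum_kA_{ik}V_{kj}.\label{match}
\end{equation}

\subsection{Two Higgs doublet model}
Let the doublet without a vacuum expectation value have Yukawa couplings $y^u$, $y^d$ and $y_\mu$. Integrating it out gives
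\begin{equation}
B=-\frac{v^2y_\mu^*}{2m_{H^+}^2}\,y^d,\qquad A=\frac{v^2y_\mu^*}{2m_{H^+}^2}\,y^{u\dagger},\qquad v=246\ \mathrm{GeV}.\label{THDM}
\end{equation}
No tensor operator arises. In the four versions without tree-level flavor changing neutral currents, $A$ and $B$ are diagonal. In type II,
\begin{equation}
g_{S_R}^{cs}=-\frac{m_\mu m_s\tan^2\beta}{m_{H^+}^2},\qquad g_{S_L}^{cs}=-\frac{m_\mu m_c}{m_{H^+}^2}.
\end{equation}

\subsection{Leptoquarks}\label{LQ}
Vector leptoquarks contribute to $B$ and give no tensor. The scalar leptoquarks $S_0$ and $S_{1/2}$ contribute to $A$. In the notation of \cite{B2}, with a common mass $m_S$ and without running,
\begin{equation}
|g_{S_L}^{cs}|=0.168\,|\kappa|,\qquad
\kappa\equiv\frac{\kappa^{R*}_{i2}\kappa^L_{i2}+\kappa'^{R*}_{i2}\kappa'^L_{i2}}{(m_S/300\ \mathrm{GeV})^2},\label{kappa}
\end{equation}
where $0.168=v^2/[4(300\ \mathrm{GeV})^2]$.

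Either scalar leptoquark gives $|g_T|=|g_{S_L}|/4$ at its mass, which becomes $|g_T|\simeq0.1|g_{S_L}|$ at 2 GeV \cite{FM}. In the $K\to\pi\mu\nu$ helicity amplitude that contains $f_0$, the coefficient of $g_T$ is less than $0.3$ times that of $g_S$ (eq.~(27) of \cite{GM}). The tensor term is thus at most a $3\%$ correction to the $g_{S_L}^{us}$ term, and assumption (c) holds. It could fail if two scalar leptoquarks were tuned to cancel in $g_{S_L}^{us}$ and to add in $g_T^{us}$. We do not cover that case.

\subsection{The charm--kaon sum rule}
The first relation in (\ref{match}) gives, for $i=u,c$,
\begin{equation}
g_{S_R}^{is}=B_{ss}+\frac{V_{id}}{V_{is}}B_{ds}+\frac{V_{ib}}{V_{is}}B_{bs}.
\end{equation}
The entry $B_{ss}$ cancels in the difference of the two cases. In the standard parametrization $\det V=1$, so $V_{ud}V_{cs}-V_{us}V_{cd}=V_{tb}^*$ and $V_{us}V_{cb}-V_{ub}V_{cs}=V_{td}^*$. Therefore
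\begin{equation}
g_{S_R}^{cs}=g_{S_R}^{us}+\delta,\qquad\delta=\frac{V_{td}^*B_{bs}-V_{tb}^*B_{ds}}{V_{us}V_{cs}}.\label{delta}
\end{equation}
Inserting $2g_{S_R}=g_S+g_P$ on both sides yields
\begin{equation}
\boxed{\,g_S^{cs}=g_S^{us}+g_P^{us}-g_P^{cs}+2\delta\,}\label{sum}
\end{equation}
for all $A$ and $B$. Both kaon observables are needed. Either one alone could be canceled by the couplings of $u_R$, but these drop out of the sum.

Running down to 2 GeV preserves (\ref{sum}). All scalar densities have the same QCD anomalous dimension, $u$ and $c$ have the same charge, and $g_{S_R}$ does not mix with the tensor. QED only rescales $\delta$ by a few percent.

\subsection{Size of the remainder}
Limits that take one operator at a time are not enough to bound $\delta$, because leptoquarks also generate vector operators that could cancel $B_{ds}$ in a rare decay. We therefore use a partial wave to which those operators do not contribute.

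For $k=d,b$, the part of (\ref{NC}) that contains the scalar lepton density is
\begin{equation}
-\frac{G_F}{\sqrt2}\big[B_+^k\,\bar d_ks+B_-^k\,\bar d_k\gamma_5s\big]\bar\mu\mu+\mathrm{H.c.},\qquad
B^k_\pm=B_{ks}\pm B_{sk}^*,
\end{equation}
so that $B_{ks}=(B_+^k+B_-^k)/2$.

The density $\bar\mu\mu$ creates a pair with $J^{PC}=0^{++}$. The other lepton bilinears create only $0^{-+}$, $1^{--}$, $1^{++}$ and $1^{+-}$ pairs. These do not interfere with the $0^{++}$ wave after spins are summed and angles integrated. The $0^{++}$ rate is thus a lower bound on the full rate, whatever the other coefficients are.

Using $\sum|\bar uv|^2=2q^2\beta_\mu^2$, with $\beta_\mu^2=1-4m_\mu^2/q^2$, the $0^{++}$ rates are
\begin{align}
\Gamma_{M\to\mu\mu}&=\frac{G_F^2|B_-|^2h_P^2\,m_M\beta_\mu^3}{16\pi},& h_P&=\frac{f_Mm_M^2}{m_k+m_s},\label{two}\\
\frac{d\Gamma_{M\to M'\mu\mu}}{dq^2}&=\frac{G_F^2|B_+|^2h_S^2\,w(q^2)}{256\pi^3m_M^3},& h_S&=\frac{(m_M^2-m_{M'}^2)f_0(q^2)}{|m_k-m_s|},\label{three}
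\end{align}
where $w=q^2\beta_\mu^3\lambda^{1/2}(m_M^2,m_{M'}^2,q^2)$ and $\lambda$ is the K\"all\'en function. For neutral kaons we add the $K^0$ and $\bar K^0$ amplitudes. This replaces $|B_-|^2$ by $2(\mathrm{Re}\,B_-^d)^2$ in $K_S\to\mu\mu$, and $|B_+|^2$ by $(\mathrm{Re}\,B_+^d)^2$ in $K_L\to\pi^0\mu\mu$.

In (\ref{two}), $h_P=0.393$ GeV$^2$ for the kaon and $1.3$ GeV$^2$ for the $B_s$. In (\ref{three}) the function $w$ is log-concave, so on any interval it is at least the smaller of its endpoint values.
\begin{itemize}
\item For $K_L\to\pi^0$ and $0.07<q^2/\mathrm{GeV}^2<0.12$, we have $w>2.0\times10^{-3}$ GeV$^4$. Also $f_0>0.95$, so $h_S>2.4$ GeV.
\item For $B^+\to K^+$ and $15<q^2/\mathrm{GeV}^2<22$, we have $w>70$ GeV$^4$. Also $f_0>0.4$, so $h_S>2.2$ GeV.
\end{itemize}
Table \ref{t2} lists the resulting bounds. In each kaon mode, SM two-photon exchange gives a $0^{++}$ branching ratio of about $5\times10^{-12}$ \cite{Isi}. We have allowed $10^{-11}$ with fully destructive interference.

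\begin{table}[h]
\begin{center}
\caption{Bounds on the flavor changing entries of $B$. The last row refers to $15<q^2/\mathrm{GeV}^2<22$.}\label{t2}
\begin{tabular}{l|c|c|c}
\hline\hline
Decay&NP $0^{++}$ BR is at least&Exp. BR is below&Bound\\
\hline
$K_S\to\mu\mu$&$41\,(\mathrm{Re}\,B_-^d)^2$&$2.1\times10^{-10}$ \cite{KS}&$|\mathrm{Re}\,B_-^d|<2.8\times10^{-6}$\\
$K_L\to\pi^0\mu\mu$&$6.2\,(\mathrm{Re}\,B_+^d)^2$&$3.8\times10^{-10}$ \cite{KTeV}&$|\mathrm{Re}\,B_+^d|<9.1\times10^{-6}$\\
$B_s\to\mu\mu$&$50\,|B_-^b|^2$&$4\times10^{-9}$ \cite{PDG}&$|B_-^b|<9\times10^{-6}$\\
$B^+\to K^+\mu\mu$&$0.68\,|B_+^b|^2$&$1\times10^{-7}$ \cite{BK}&$|B_+^b|<3.9\times10^{-4}$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Applied to $K^+\to\pi^+\mu\mu$ and $K_L\to\mu\mu$, the same formulae give $|\mathrm{Im}\,B^d_\pm|<3\times10^{-4}$. These imaginary parts enter only multiplied by $\epsilon_K\simeq2\times10^{-3}$ or by the much smaller phase of $V_{cs}$, and can be dropped.

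Thus $|\mathrm{Re}\,B_{ds}|<6\times10^{-6}$ and $|B_{bs}|<2\times10^{-4}$, and (\ref{delta}) gives
\begin{equation}
|\mathrm{Re}\,\delta|\le4.6\,|\mathrm{Re}\,B_{ds}|+0.04\,|B_{bs}|<4\times10^{-5}.\label{dbound}
\end{equation}
The $K_L$ limit depends on the decay distribution assumed for the acceptance. Weakening it tenfold would raise (\ref{dbound}) only to $8\times10^{-5}$, still far below the errors in (\ref{xD}) and (\ref{xsum}).

\section{Constraining new physics with D and K meson decays}
Suppose first that the coefficients in (\ref{L}) are real. Equations (\ref{rhoD}) and (\ref{xK}) then have the solutions $g_P=r(\pm\rho-1)$. The lower signs give $g_P^{cs}=-0.065$ and $g_P^{us}=-0.083$.

The LHC excludes both of these values. Its cross section depends on $|g_S|^2+|g_P|^2$, so (\ref{LHC}) also holds for $g_P^{cs}$, and the corresponding limit for $s\to u$ is $|g_P^{us}|<0.0146$ \cite{SA}. Hence $g_P^{cs}=x_D$ and $g_P^{us}=x_K$. Apart from $\delta$, eqs. (\ref{delta}) and (\ref{sum}) give
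\begin{align}
g_S^{cs}&=x_0+x_K-x_D=(4.4\pm8.7)\times10^{-4},\nonumber\\
g_{S_R}^{cs}&=\tfrac12(x_0+x_K)=(1.0\pm2.7)\times10^{-4},\label{main}\\
g_{S_L}^{cs}&=\tfrac12(x_0+x_K)-x_D=(3.4\pm7.3)\times10^{-4}.\nonumber
\end{align}
Table \ref{t3} shows the $1.96\sigma$ intervals, enlarged linearly by the remainder and by the shift described below (\ref{rhoD}).

Now let the coefficients be complex. The transverse muon polarization in $K^+\to\pi^0\mu\nu$ gives $\mathrm{Im}(f_-/f_+)=-0.0053\pm0.0080$ \cite{E246}. Multiplying by $r_0$ gives $|\mathrm{Im}\,g_S^{us}|<10^{-3}$, so the linear formula for $x_0$ remains valid. For the leptonic modes, $|1+g_P/r|=\rho$ is equivalent to
\begin{equation}
\mathrm{Re}\,g_P=\frac r2(\rho^2-1)-\frac{|g_P|^2}{2r}.
\end{equation}
The first term equals $x_K$ or $x_D$ to the accuracy needed. By the LHC limits, the second lowers $\mathrm{Re}\,g_P^{us}$ by at most $2.6\times10^{-3}$ and $\mathrm{Re}\,g_P^{cs}$ by at most $3.1\times10^{-3}$. Adding these extreme shifts linearly gives the last column of Table \ref{t3}.

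\begin{table}[h]
\begin{center}
\caption{95\% C.L. intervals for $c\to s\mu\nu$ in units of $10^{-3}$, with both scalar coefficients free. The previous limits are (\ref{LHC}) along the line $g_{S_L}=g_{S_R}$, which $D_s\to\mu\nu$ does not constrain.}\label{t3}
\begin{tabular}{l|c|c|c}
\hline\hline
&Previous \cite{Bec}&Real couplings&Complex couplings\\
\hline
$\mathrm{Re}\,g_S$&$[-14,\,14]$&$[-1.4,\,2.3]$&$[-4.0,\,5.4]$\\
$\mathrm{Re}\,g_{S_R}$&$[-7,\,7]$&$[-0.5,\,0.7]$&$[-1.8,\,0.7]$\\
$\mathrm{Re}\,g_{S_L}$&$[-7,\,7]$&$[-1.2,\,1.9]$&$[-2.5,\,5.0]$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

For real couplings the three intervals shrink by factors of about 7, 12 and 4.5. The scalar current can then change the $D\to K\mu\nu$ rate by at most $0.12\%$, about a quarter of the present experimental error.

The result is stable against the least certain input, the SM semileptonic rate. The low value $|V_{cs}|=0.957(3)$ found in \cite{Bol} suggests a rate up to $4\%$ above the one in Table \ref{t1}. That would raise $\rho_D$ by $0.02$ and move the interval for real $g_S^{cs}$ to $[-2.1,1.7]\times10^{-3}$. In either case
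\begin{equation}
|g_S^{cs}|<2.3\times10^{-3}\quad(95\%\ \mathrm{C.L.}).
\end{equation}

Assumption (b) is easily relaxed. A right-handed current $g_{V_R}$ multiplies $\rho$ by $1-2g_{V_R}$, and so adds $0.083\,g_{V_R}^{us}-0.065\,g_{V_R}^{cs}$ to $g_S^{cs}$.

\subsection{Constraining Two Higgs Doublet Models}
Consider a heavy doublet with arbitrary quark Yukawa matrices. For real coefficients, (\ref{THDM}) and Table \ref{t3} give the simultaneous bounds
\begin{equation}
\Big|\frac{y_\mu(Vy^d)_{cs}}{V_{cs}}\Big|<0.024\Big(\frac{m_{H^+}}{\mathrm{TeV}}\Big)^2,\qquad
\Big|\frac{y_\mu(y^{u\dagger}V)_{cs}}{V_{cs}}\Big|<0.063\Big(\frac{m_{H^+}}{\mathrm{TeV}}\Big)^2,
\end{equation}
with the quark couplings taken at 2 GeV. Tuning the two contributions to cancel in $D_s\to\mu\nu$ does not evade them.

In type II, $\delta$ vanishes at tree level for every $m_{H^+}$. In the two variables (\ref{xsum}) and (\ref{xD}), the limit $m_{H^+}\to\infty$ has
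\begin{equation}
\chi^2=(2.0/5.4)^2+(2.4/6.8)^2=0.26.
\end{equation}
No finite mass can lower $\chi^2$ by more than this. These data therefore set no upper limit on $m_{H^+}$ and do not support the window of \cite{B2}. The lower limits they give in type II are much weaker than the one from $B\to X_s\gamma$ \cite{Mis}.

\subsection{Constraining leptoquark scalar interactions}
The limits of \cite{B2} were $-0.17<\mathrm{Re}\,\kappa<0.01$ and $-0.09<\mathrm{Im}\,\kappa<0.10$. For real muon couplings, (\ref{kappa}) and Table \ref{t3} give $|\kappa|<0.012$. If scalar leptoquarks are the only NP, $D_s\to\mu\nu$ alone gives a similar number. What is new is that the limit survives when heavy Higgs doublets and vector leptoquarks are added.

For electrons we can improve the limit within the scalar leptoquark model itself, where $B=0$, and for any complex phase. Put $\lambda_j=V_{cj}V_{uj}^*$. Inverting the second relation in (\ref{match}) gives $A_{cu}=\sum_j\lambda_jg_{S_L}^{cj}$. Since $\sum_j\lambda_j=0$, we obtain a second sum rule,
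\begin{equation}
g_{S_L}^{cs}=g_{S_L}^{cd}+\frac{A_{cu}}{\lambda_s}-\frac{\lambda_b}{\lambda_s}\big(g_{S_L}^{cb}-g_{S_L}^{cd}\big),\label{sum2}
\end{equation}
where $|\lambda_s|=0.219$ and $|\lambda_b/\lambda_s|=7.1\times10^{-4}$.

With $f_D=212.0$ MeV, eqs. (\ref{lep}) and (\ref{NC}) give
\begin{align}
\mathcal B(D_s\to e\nu)&=5.06\,|g_{S_L}^{cs}-r_e|^2,\nonumber\\
\mathcal B(D^+\to e\nu)&=0.361\,|g_{S_L}^{cd}-r_e|^2,\\
\mathcal B(D^0\to ee)&=2.81\,\big(|A_{cu}|^2+|A_{uc}|^2\big).\nonumber
\end{align}
Here $r_e=1.6\times10^{-4}$ is the value of $r_M$ for electrons in both charged modes. NP vector operators, which are limited to the percent level \cite{FM}, enter these amplitudes multiplied by $r_e$ and are negligible.

The 90\% C.L. limits $\mathcal B(D^+\to e\nu)<9.7\times10^{-7}$ \cite{Denu} and $\mathcal B(D^0\to ee)<7.9\times10^{-8}$ \cite{Dee} imply $|g_{S_L}^{cd}-r_e|<1.64\times10^{-3}$ and $|A_{cu}|<1.68\times10^{-4}$. We also assume $|g_{S_L}^{cb}|<0.5$. This is mild, since that value would raise the inclusive $b\to ce\nu$ rate by about $5\%$. Imposing all three limits in (\ref{sum2}) gives
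\begin{equation}
|g_{S_L}^{cs}-r_e|<(1.64+0.77+0.36)\times10^{-3}<2.8\times10^{-3}.
\end{equation}
The direct limit $\mathcal B(D_s\to e\nu)<8.3\times10^{-5}$ \cite{Belle} gives only $4.1\times10^{-3}$. Scalar leptoquarks must therefore satisfy
\begin{equation}
\mathcal B(D_s\to e\nu)<4.0\times10^{-5},\qquad|\kappa|<0.018\quad(\ell=e,\ \text{any phase}).
\end{equation}

\section{Conclusions}
The scalar coupling of $c\to s\mu\nu$ is hard to measure in charm decays, but the sum rule (\ref{sum}) trades it for three quantities that are each enhanced by a factor of 24 to 31. Under assumptions (a)--(c), and with no hypothesis on quark flavor, real couplings obey $|g_S|<2.3\times10^{-3}$. This is six times below the present LHC limit and three times below its high-luminosity projection. The sum rule (\ref{sum2}) halves the $D_s\to e\nu$ rate that scalar leptoquarks can produce.

We have not improved the limits on the imaginary parts of the muon couplings or on the vector couplings, for which we refer to \cite{FM,Bec}. Our largest uncertainty is the QED correction to the charm ratio $\rho_D$, followed by the Callan--Treiman test and the measured $D_s\to\mu\nu$ rate.

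\end{document}
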